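\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Pten}{\mathbf P}
\newcommand{\kten}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title[An elliptic proof of the $2$-convex Penrose conjecture]
{An elliptic proof of the Penrose conjecture for $2$-convex initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
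Dong proved the Penrose conjecture, including the case of equality, for three-dimensional initial data sets with a connected outermost past apparent horizon and $2$-convex second fundamental form. His proof rests on a weak theory for a modified inverse mean curvature flow. We give a short proof in which the flow is replaced by a classical solution of one uniformly elliptic equation. Two quantities are exactly monotone along the level sets of this solution, and comparing their values at the horizon and at infinity gives the inequality. Rigidity follows from the same estimate by a conformal perturbation.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $(M^3,g,\kten)$ is a smooth, complete, connected, asymptotically flat initial data set with scalar curvature $R$ and ADM mass $m$. Its energy and momentum densities are given by
\begin{equation}\label{eq:constraints}
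16\pi\mu=R+(\tr\kten)^2-|\kten|^2,\qquad 8\pi J=\diver\big(\kten-(\tr\kten)g\big),
\end{equation}
and the dominant energy condition (DEC) asks that $\mu\ge|J|$. A closed surface $\Sigma$ with unit normal $\nu$ and mean curvature $H=\diver_\Sigma\nu$ is a \emph{past apparent horizon} if $H=\tr_\Sigma\kten$. On $\partial M$ we take $\nu$ to point into $M$. Penrose's conjecture bounds the size of a horizon in terms of the mass.

\begin{conj}
Assume the DEC, let $\Sigma=\partial M$ be a past apparent horizon, and let $\cA$ be the infimum of the areas of the surfaces enclosing $\Sigma$. Then $m\ge\sqrt{\cA/16\pi}$.
\end{conj}

The case $\kten=0$ is due to Huisken--Ilmanen \cite{HI} for a connected horizon and to Bray \cite{Bray} in general. For connected horizons, Dong treated data with $\kten$ proportional to $g$ in \cite{Dong1} and $2$-convex data in \cite{Dong2}, and Dolmen \cite{Dolmen} added charge to the latter result. Another class of data is studied in \cite{BDKS}. The recent preprints \cite{OpenAI} announce the general inequality and its rigidity, using graph and conformal deformations that lead back to the Riemannian inequality. We make no use of these results for $\kten\neq0$.

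The data are \emph{$2$-convex} if any two eigenvalues of $\kten$ have nonnegative sum, or equivalently if
\[
\Pten:=(\tr\kten)g-\kten\ge0 .
\]
Our purpose is to give a simpler proof of the main theorem of \cite{Dong2}.

\begin{thm}[Dong]\label{thm-main}
Let $(M^3,g,\kten)$ satisfy the DEC and $\Pten\ge0$, and let $\Sigma=\partial M$ be a connected outermost past apparent horizon. Then
\[
m\ge\sqrt{\frac{|\Sigma|}{16\pi}},
\]
with equality exactly when $\kten\equiv0$ and $(M,g)$ is the exterior of the horizon in a spatial Schwarzschild manifold.
\end{thm}

\begin{rmk}\label{rmk-outermost}
As in \cite[Section 2.6]{Dong2}, \emph{outermost} means that $M$ is an exterior region: its interior contains no compact immersed past apparent horizon. Since $\tr_S\kten=\Pten(\nu,\nu)\ge0$ on every surface $S$, past apparent horizons are the same as the generalized horizons $H=|\tr_S\kten|$ considered there.
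\end{rmk}

Both the inequality and the rigidity will come from the next statement, which tolerates a small violation of the DEC. Here $r\ge1$ is a fixed smooth function equal to $|x|$ far out in the end.

\begin{thm}\label{thm-stable}
Let $M$ be simply connected with one end, let $\Pten\ge0$, and let $\Sigma=\partial M$ be a connected past apparent horizon. If
\begin{equation}\label{eq:defect}
\mu-|J|\ge-\eta\, r^{-2}\tr\kten
\end{equation}
for a constant $\eta\ge0$, then $m\ge\sqrt{\cA/16\pi}-C\eta^2$. The constant $C$ depends only on the bounds listed in Section~\ref{sec-data}.
\end{thm}

Dong's proof follows the level sets $N_t=\{u=t\}$ of a weak solution of the degenerate equation $H=|\nabla u|+\Pten(\nu,\nu)$. It needs the theory built in \cite{Dong1}: translating graphs in $M\times\mathbb R$, a normal field on the jump regions, regularity of the weak leaves, and the passage of the monotonicity formula to the limit. We instead solve
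\begin{equation}\label{eq:geom}
H=|\nabla u|+\Pten(\nu,\nu)-\lambda\Big(\nu(\log|\nabla u|)+\tfrac12|\nabla u|-\kten(\nu,\nu)\Big),
\end{equation}
where $\lambda\in[\eps,1]$ is an explicit function of $e^{u/2}|\nabla u|$ that equals $1$ at critical points. This equation is uniformly elliptic and has a $C^2$ solution with $u=0$ on $\Sigma$ and $u=2\log(r/\ell)+o(1)$ at infinity, for some $\ell>0$. The added term is chosen so that analogues $A(t)$ and $B(t)$ of Dong's two quantities are monotone with no error term. Under the DEC they give
\[
\cA-C\sqrt\eps\le A(\infty)\le4\pi\ell^2+C\eps,\qquad 1\le B(0)\le B(\infty)\le\frac{2m}{\ell}.
\]
We then let $\eps\to0$ in these inequalities between numbers. The solutions themselves need not converge, so no weak flow appears.

Several ideas are borrowed. The tensor $\Pten$, the pair $A,B$, and the way $\Pten\ge0$ combines with the DEC are Dong's. For $\kten=0$ and constant $\lambda=p-1$, equation \eqref{eq:geom} is the $p$-Laplace equation after a change of variable. Its link with inverse mean curvature flow is due to Moser \cite{Moser}, and its monotonicity formula to Agostiniani, Mantegazza, Mazzieri and Oronzio \cite{AMO,AMMO}; see also \cite{Stern,HMT}. Our treatment of critical points and of connectedness follows \cite{AMMO}. The combination $\nabla^2u-|\nabla u|\kten$ is the spacetime Hessian of \cite{HKK}. Hirsch \cite{Hirsch} found closely related divergence identities for a coupled system, and observed that the single equation with $\lambda=1$ leaves over a term linear in $\kten$. In our identity $2$-convexity gives the leftover term a sign. The gradient bound is modelled on the mean curvature estimate of \cite{HI}, and conformal perturbation as a route to rigidity goes back to \cite{SY}. What we add is the choice of equation, which is nondegenerate and keeps both monotonicities exact, and the quadratic error in Theorem~\ref{thm-stable}, which replaces the analysis of jumps in the case of equality.

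Section~\ref{sec-prelim} states the results we quote and solves the equation. Section~\ref{sec-mono} proves the monotonicity formulas and the two theorems. The time-symmetric theorem of \cite{HI} is used only at the very end, to identify the metric once we know that equality forces $\kten\equiv0$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Definition of initial data sets}\label{sec-data}
Asymptotic flatness means that, in coordinates on each end,
\begin{equation}\label{eq:AF}
g_{ij}-\delta_{ij}=O_2(|x|^{-1}),\quad R=O(|x|^{-4}),\quad \kten_{ij}=O_1(|x|^{-2}),\quad \tr\kten=O(|x|^{-3}),
\end{equation}
where $O_j$ includes the corresponding decay of $j$ derivatives. These conditions are implied by those of \cite{Dong2}. Since $0\le\Pten\le(\tr\Pten)g$ and $\tr\Pten=2\tr\kten$, we have
\[
|\kten|+|\Pten|\le C\tr\kten\le Cr^{-3}.
\]
Write $S_L=\{r=L\}$. With $G=\Ric-\frac12Rg$ and $X=x^i\partial_i$, the ADM mass can be computed as
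\begin{equation}\label{eq:mass}
m=-\frac1{8\pi}\lim_{L\to\infty}\int_{S_L}G(X,\nu);
\end{equation}
see \cite{MT}. Unless we say otherwise, the positive constants $c,C$ depend only on $M$, on the bounds in \eqref{eq:AF}, and on $C^2$ bounds for $g$, $g^{-1}$, $\kten$ over the remaining compact part of $M$. They never depend on $\eps$ or $\eta$.

\subsection{Topological consequences}
Like \cite{Dong2}, we draw two known consequences from the outermost condition.

\begin{lem}\label{lem-outermost}
In the setting of Theorem~\ref{thm-main}, $M$ is diffeomorphic to $\mathbb R^3$ minus an open ball, and $\cA=|\Sigma|$.
\end{lem}

\begin{proof}
By \cite[Theorem 5.1]{EGP}, applied to $-\kten$, an asymptotically flat three-dimensional data set with horizon boundary and no immersed horizons in its interior is $\mathbb R^3$ minus finitely many balls. This gives the first claim.

For large $L$ we have $H>|\tr_{S_L}\kten|$ on $S_L$. Then \cite[Theorem 1.1]{Eichmair} provides a closed embedded surface $\Sigma'$ between $\Sigma$ and $S_L$ with $H=|\tr_{\Sigma'}\kten|$. It minimizes area among the surfaces in $\{r\le L\}$ that enclose it, and any of its components that meets $\Sigma$ equals $\Sigma$. By Remark~\ref{rmk-outermost}, $\Sigma'=\Sigma$. As $L$ is arbitrary, $\cA=|\Sigma|$.
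\end{proof}

From now until the proof of Theorem~\ref{thm-main}, we assume only the hypotheses of Theorem~\ref{thm-stable}.

\subsection{The elliptic equation}
Where a function $u$ has nonzero gradient, put $w=|\nabla u|$ and $\nu=\nabla u/w$. Let $\II$, $H$, $K$ be the second fundamental form, mean curvature and Gauss curvature of the level set $N$. Write
\[
\nabla\log w=\zeta+s\nu,\qquad \Pten(\nu,\cdot)=\xi+a\nu,\qquad b=\tr_N\Pten,
\]
with $\zeta,\xi$ tangent to $N$, and set
\[
\theta=H-a,\qquad D=\theta-w,\qquad z=e^{u/2}w .
\]
Then $a,b\ge0$, $a=\tr_N\kten$, $a+b=2\tr\kten$ and $\kten(\nu,\nu)=\frac12(b-a)$. Also $\nabla_\nu\nu=\zeta$, and commuting derivatives gives
\begin{equation}\label{eq:riccati}
\diver\zeta=|\II|^2+\nu(H)+\Ric(\nu,\nu).
\end{equation}

Fix $\eps\in(0,1)$ and define
\[
\psi(z)=z\,(z^2+\eps^2)^{(\eps-1)/2},\qquad
\lambda(z)=\frac{z\psi'(z)}{\psi(z)}=\frac{\eps^2+\eps z^2}{\eps^2+z^2}.
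\]
The function $\lambda$ is decreasing, with values in $[\eps,1]$. Our equation is
\begin{equation}\label{eq:PDE}
Q^{ij}\big(\nabla_i\nabla_ju-|\nabla u|\,\kten_{ij}\big)=\Big(1-\frac\lambda2\Big)|\nabla u|^2,
\tag{$*$}
\end{equation}
where $\lambda=\lambda(z)$ and
\[
Q^{ij}=g^{ij}-(1-\lambda)\nu^i\nu^j=g^{ij}-(1-\eps)\frac{e^u\,\nabla^iu\nabla^ju}{\eps^2+e^u|\nabla u|^2}.
\]
Both $\lambda$ and $Q$ are smooth in $(u,\nabla u)$, also at $\nabla u=0$, and $Q$ has eigenvalues $1,1,\lambda$. Where $w>0$ we have $Q^{ij}\nabla_i\nabla_ju=w(H+\lambda s)$ and
\begin{equation}\label{eq:q}
Q^{ij}\kten_{ij}=a+\lambda\kten(\nu,\nu)=\Big(1-\frac\lambda2\Big)a+\frac\lambda2\,b\ \ge\ \frac a2\ \ge\ 0 .
\end{equation}
So \eqref{eq:PDE} is \eqref{eq:geom} at such points, and it can be written as
\begin{equation}\label{eq:D}
D=-\frac\lambda2\,(2s+w+a-b).
\end{equation}

A $C^2$ solution satisfies a linear equation $Q^{ij}\nabla_i\nabla_ju=\langle W,\nabla u\rangle$ with $W$ locally bounded. Hence the weak and strong maximum principles and the Hopf lemma apply. We also use two standard facts.
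\begin{itemize}
\item[(E)] For an elliptic equation $\alpha^{ij}(x,u,\partial u)\partial_i\partial_ju=\beta(x,u,\partial u)$ with $\alpha^{ij}\in C^1$ and $\beta$ locally Lipschitz, a $C^1$ bound on a $C^2$ solution gives a local $C^{1,\alpha}$ bound \cite[Theorems 13.6, 13.7]{GT}, and then a local $C^{2,\alpha}$ bound by the Schauder estimates. This holds up to any smooth part of the boundary on which $u$ is constant.
\item[(S)] In dimension three, the critical values of a function in $W^{3,p}_{\rm loc}$ with $p>3$ form a null set \cite{DP,Figalli}.
\end{itemize}
A $C^{2,\alpha}$ solution of \eqref{eq:PDE} is smooth where $w>0$. It lies in $W^{3,p}_{\rm loc}$ for every finite $p$, because the lower order terms are Lipschitz. Thus (S) applies to it.

\subsection{Existence of solutions}
Fix a smooth proper function $d\ge0$ that vanishes exactly on $\Sigma$, with $\nabla d\ne0$ there. Our barriers are
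\[
u_\pm=2\log r\pm r^{-1/2},\qquad \bar u=-4\log(1-d/d_0).
\]

\begin{lem}\label{lem-barrier}
There are $r_0,d_0>0$, independent of $\eps$, such that the following holds for every $C^2$ solution $u$ of \eqref{eq:PDE}. In $\{r>r_0\}$, the function $u-u_+$ has no local minimum and $u-u_-$ has no local maximum. In $\{0<d<d_0\}$, the function $u-\bar u$ has no local maximum.
\end{lem}

\begin{proof}
For a number $\lambda\in[0,1]$ and a function $f$ with $\nabla f\neq0$, let
\[
\mathcal L_\lambda f=H-w-a+\lambda\big(s+\tfrac12w-\kten(\nu,\nu)\big),
\]
with all quantities computed from $f$. For fixed $\nabla f$ this is nondecreasing in $\nabla^2f$. For $u_\pm$ we find, up to $O(r^{-2})$,
\[
H=\frac2r,\qquad w=\frac2r\mp\frac12r^{-3/2},\qquad s=-\frac1r\pm\frac18r^{-3/2}.
\]
Therefore $\mathcal L_\lambda u_\pm=\pm(\frac12-\frac\lambda8)r^{-3/2}+O(r^{-2})$, which has the sign $\pm$ for $r>r_0$ if $r_0$ is large. For $\bar u$ we have $w\ge c/d_0$, $s=w/4+O(1)$ and $H=O(1)$. So $\mathcal L_\lambda\bar u\le C-w/4<0$ if $d_0$ is small.

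At an extremum of one of the three kinds, $u$ and the barrier have the same nonzero gradient and ordered Hessians. Taking for $\lambda$ the value of $\lambda(z)$ at that point contradicts $\mathcal L_\lambda u=0$.
\end{proof}

\begin{lem}\label{lem-exist}
Equation \eqref{eq:PDE} has a solution $u\in C^{2,\alpha}_{\rm loc}(M)$ with $u=0$ and $\nabla u\neq0$ on $\Sigma$, $u>0$ elsewhere, and
\begin{equation}\label{eq:bounds}
|u-2\log r|\le C,\qquad w\le C/r .
\end{equation}
In particular $z\le C$.
\end{lem}

\begin{proof}
Let $L>r_0$, $M_L=\{r\le L\}$, $T=u_+(L)-u_+(r_0)$ and $\kappa\in[0,1]$. Suppose that $u\in C^{2,\alpha}(M_L)$ solves \eqref{eq:PDE} with $\kappa\kten$ in place of $\kten$, and that $u=0$ on $\Sigma$ and $u=\kappa T$ on $S_L$. Then $0\le u\le\kappa T$. We show that $rw\le C$, uniformly in $L$, $\kappa$ and $\eps$. The bounds on $\kappa\kten$ are no worse than those on $\kten$, so we drop $\kappa$ from this tensor.

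\emph{Boundary points.} Lemma~\ref{lem-barrier} gives $0\le u\le\bar u$ on $\{d<d_0\}$, so $w\le C$ on $\Sigma$. Next, $u-u_+$ is at least $-u_+(r_0)$ on $S_{r_0}$, and on $S_L$ it is a constant no larger than $-u_+(r_0)$. By Lemma~\ref{lem-barrier}, its minimum over $\{r_0\le r\le L\}$ is attained at every point of $S_L$. Hence $0\le\partial_ru\le\partial_ru_+$ on $S_L$, and $rw\le C$ there.

\emph{Interior points.} Suppose that $rw$ has an interior maximum, at which we may assume that it is large. At this point $\nabla\log w=-\nabla\log r$ and $\nabla^2\log w\le-\nabla^2\log r$. So $|\zeta|+|s|\le C/r$, and \eqref{eq:geom} gives $w/4\le H\le2w$. Moreover,
\begin{align*}
\nu(s)&=\nabla^2\log w(\nu,\nu)+|\zeta|^2\le Cr^{-2},\\
\diver\zeta&=\tr_N\nabla^2\log w-|\zeta|^2-sH\le Cw/r .
\end{align*}
Differentiate \eqref{eq:geom} along $\nu$, using $\nu(z)=z(s+w/2)$:
\begin{align*}
\nu(H)={}&ws+\nu(a)-\lambda\Big(\nu(s)+\tfrac12ws-\nu\big(\kten(\nu,\nu)\big)\Big)\\
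&-z\lambda'(z)\big(s+\tfrac12w\big)\big(s+\tfrac12w-\kten(\nu,\nu)\big).
\end{align*}
The second line is nonnegative, since $\lambda'\le0$ and $rw$ is large. The derivatives of $a$ and $\kten(\nu,\nu)$ are $O(r^{-2})$, since $\nabla_\nu\nu=\zeta$. Thus $\nu(H)\ge-Cw/r$. Now \eqref{eq:riccati} yields $w^2/32\le|\II|^2\le Cw/r$, so $rw\le C$.

\emph{Existence.} For $v\in C^{1,\alpha}(M_L)$, let $\mathcal Tv$ be the solution $f$ of the linear problem
\[
Q^{ij}\nabla_i\nabla_jf-\Big(1-\frac\lambda2\Big)\langle\nabla v,\nabla f\rangle=|\nabla v|\,Q^{ij}\kten_{ij},\qquad f|_\Sigma=0,\quad f|_{S_L}=T,
\]
with $Q$ and $\lambda$ computed from $v$. By Schauder theory $\mathcal T$ is continuous and compact. The solutions of $v=\kappa\mathcal Tv$ are the functions just estimated, and by (E) they are bounded in $C^{1,\alpha}(M_L)$. The Leray--Schauder theorem \cite[Theorem 11.3]{GT} gives a solution with $\kappa=1$.

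For this solution the gradient bound gives $u\le C$ on $\{r\le r_0\}$. So $|u-u_\pm|\le C$ on $S_{r_0}$ and on $S_L$, and Lemma~\ref{lem-barrier} gives \eqref{eq:bounds} on $M_L$. By (E) we may pass to a limit along a sequence $L\to\infty$. The strong maximum principle and the Hopf lemma give the remaining assertions.
\end{proof}

\subsection{The level sets}
Fix a solution $u$ as in Lemma~\ref{lem-exist} and let $N_t=\{u=t\}$.

\begin{lem}\label{lem-connected}
If $t\ge0$ is a regular value, then $N_t$ is closed and connected. Hence $\int_{N_t}K\le4\pi$.
\end{lem}

\begin{proof}
We have $N_0=\Sigma$, so let $t>0$. By the maximum principle, every component of $\{u<t\}$ meets $\Sigma$ and every component of $\{u>t\}$ is unbounded. Since $\Sigma$ is connected and $u\to\infty$ along the only end, both sets are connected. If $N_t$ had two components, some loop would therefore cross one of them exactly once. This is impossible in a simply connected manifold.
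\end{proof}

\begin{lem}\label{lem-blowdown}
There is $\ell\in[c,C]$ such that, as $\rho\to\infty$,
\[
u_\rho(x):=u(\rho x)-2\log\rho\ \longrightarrow\ 2\log(|x|/\ell)\qquad\text{in }C^2_{\rm loc}(\mathbb R^3\setminus\{0\}).
\]
In particular all large $t$ are regular values, and $N_t$, scaled down by the factor $\rho_t=\ell e^{t/2}$, converges in $C^2$ to the unit sphere.
\end{lem}

\begin{proof}
The function $\rho\mapsto\max_{S_\rho}(u-u_-)$ is continuous and bounded. By Lemma~\ref{lem-barrier} it has no local maximum for $\rho>r_0$. So it is eventually monotone and has a limit, which we call $-2\log\ell$. By \eqref{eq:bounds}, $c\le\ell\le C$.

The quantity $z$ is unchanged by the rescaling. Hence $u_\rho$ solves \eqref{eq:PDE} for the rescaled data, which converge to the Euclidean metric with $\kten=0$. By \eqref{eq:bounds} and (E), every sequence $\rho\to\infty$ has a subsequence along which $u_\rho$ converges in $C^2_{\rm loc}$ to a solution $u_\infty$ of the Euclidean equation. The function $2\log(|x|/\ell)$ also solves that equation, since it has $H=w$ and $s=-w/2$. The difference $u_\infty-2\log(|x|/\ell)$ satisfies a linear elliptic equation with locally bounded coefficients, and its maximum over each sphere about the origin is $0$. By the strong maximum principle it vanishes identically.
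\end{proof}

\section{Monotonicity formula and the proof of the theorem}\label{sec-mono}

For regular values $t\ge0$ define
\[
A(t)=e^{-t}\int_{N_t}\psi(z),\qquad
B(t)=e^{t/2}\Big(1-\frac1{16\pi}\int_{N_t}(\theta^2-D^2)\Big).
\]
Formally setting $\psi=1$ and $D=0$ gives the quantities of \cite{Dong2}. Below, volume integrands that contain $a$, $b$ or $D$ are taken to be zero where $w=0$. We begin with $A$.

\begin{lem}\label{lem-area}
The function $A$ is nondecreasing, and
\[
\ell\ge\sqrt{\frac{\cA}{4\pi}}-C\sqrt\eps+c\int_Mr^{-2}za .
\]
\end{lem}

\begin{proof}
The vector field $V=e^{-u}\psi(z)\nu=e^{-u/2}(z^2+\eps^2)^{(\eps-1)/2}\nabla u$ is $C^1$, and its flux through $N_t$ is $A(t)$. At critical points $\diver V=0$ by \eqref{eq:PDE}. Elsewhere, \eqref{eq:geom} and \eqref{eq:q} give
\[
\diver V=e^{-u}\psi\,\big(H-w+\lambda(s+\tfrac12w)\big)=e^{-u}\psi\,Q^{ij}\kten_{ij}\ge cr^{-2}za .
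\]
In the last step we used \eqref{eq:bounds} and the bound $\psi(z)\ge cz$, valid for $z\le C$. So $A$ is nondecreasing. By Lemma~\ref{lem-blowdown} and $\psi(z)\le z^\eps$,
\[
A(\infty)=4\pi\ell^2\psi(2/\ell)\le4\pi\ell^2+C\eps .
\]

Since $z\ge w$, we have $\psi(z)w\ge\eps^\eps w^2/(w+\eps)\ge\eps^\eps(w-\eps)$. Average $A$ over $0<t<\sqrt\eps$ and use the coarea formula. The set $\{u<\sqrt\eps\}$ has volume at most $C$, so
\begin{align*}
A(\infty)-c\int_{\{u>\sqrt\eps\}}r^{-2}za
&\ge\frac1{\sqrt\eps}\int_{\{u<\sqrt\eps\}}e^{-u}\psi w\\
&\ge\frac{e^{-\sqrt\eps}\eps^\eps}{\sqrt\eps}\int_{\{u<\sqrt\eps\}}w\ -\ C\sqrt\eps .
\end{align*}
This shows first that $\int_{\{u<\sqrt\eps\}}w\le C\sqrt\eps$. Extending the integral on the left to all of $M$ therefore costs at most $C\sqrt\eps$. On the other hand, each regular level set encloses $\Sigma$, so
\[
\int_{\{u<\sqrt\eps\}}w=\int_0^{\sqrt\eps}|N_t|\,dt\ge\sqrt\eps\,\cA .
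\]
As $e^{-\sqrt\eps}\eps^\eps\ge1-C\sqrt\eps$, we obtain
\[
4\pi\ell^2-\cA\ge-C\sqrt\eps+c\int_Mr^{-2}za .
\]
Divide by $4\pi(\ell+\sqrt{\cA/4\pi})$, which lies between $c$ and $C$.
\end{proof}

The monotonicity of $B$ comes from a divergence identity. Let $\mathring\II$ and $\mathring\Pten$ be the trace-free parts of $\II$ and of the restriction of $\Pten$ to $N$.

\begin{lem}\label{lem-identity}
On $\{w>0\}$, the vector field $Z=w\big(2\zeta+2\xi+(w-2\theta)\nu\big)$ satisfies
\begin{equation}\label{eq:identity}
\begin{split}
z^{-1}\diver(e^{u/2}Z)={}&16\pi\big(\mu-J(\nu)\big)-2K+|\mathring\II+\mathring\Pten|^2+2|\zeta+\xi|^2\\
&+wb+\Big(\frac2\lambda-\frac12\Big)D^2 .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:riccati} and the Gauss equation,
\[
2\diver(\zeta-H\nu)=R-2K+|\mathring\II|^2-\tfrac12H^2 .
\]
The constraints \eqref{eq:constraints} say that $\diver\Pten=-8\pi J$ and $R=16\pi\mu+|\Pten|^2-\frac12(\tr\Pten)^2$. Hence
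\begin{align*}
2\diver\big(\Pten(\nu,\cdot)\big)&=-16\pi J(\nu)+2\langle\mathring\Pten,\mathring\II\rangle+bH+2\langle\xi,\zeta\rangle,\\
R&=16\pi\mu+|\mathring\Pten|^2+2|\xi|^2+\tfrac12a^2-ab .
\end{align*}
Put $Y=\zeta-H\nu+\Pten(\nu,\cdot)=\zeta+\xi-\theta\nu$, and let $S$ be the sum of the first three terms on the right of \eqref{eq:identity}. Combining the three equations with $H=\theta+a$ gives
\[
2\diver Y=S+2\langle\xi,\zeta+\xi\rangle+\theta(b-a)-\tfrac12\theta^2 .
\]
Since $Z=2wY+w^2\nu$,
\begin{align*}
z^{-1}\diver(e^{u/2}Z)
&=2\diver Y+2\langle\zeta+s\nu,Y\rangle+w(H+2s)+\tfrac12w(w-2\theta)\\
&=S+2|\zeta+\xi|^2+\theta(b-a)+wa-2sD-\tfrac12(\theta^2-w^2)\\
&=S+2|\zeta+\xi|^2+wb-D(2s+w+a-b)-\tfrac12D^2 .
\end{align*}
So far $u$ could have been any function. Substituting \eqref{eq:D} finishes the proof.
\end{proof}

\begin{lem}\label{lem-mono}
For regular values $0\le t_1<t_2$,
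\[
B(t_2)-B(t_1)\ge\int_{\{t_1<u<t_2\}}z\Big(\mu-|J|+\frac{wb+\frac32D^2}{16\pi}\Big).
\]
\end{lem}

\begin{proof}
We work on the compact set $\{t_1\le u\le t_2\}$, and in this proof constants may depend on $u$. Two lower bounds control the critical set.

First, the Gauss equation gives $-2K\ge-\frac12H^2-C\ge-D^2-C$, while $\frac2\lambda-\frac12\ge\frac32$. So the right side of \eqref{eq:identity} is bounded below. Second, $\theta+\lambda s$ is bounded by \eqref{eq:D}, and $w|\zeta|$ and $w|s|$ are bounded by $|\nabla^2u|$. Thus
\begin{align*}
\langle\nabla w,Z\rangle&=w^2\big(2|\zeta|^2+2\langle\zeta,\xi\rangle+s(w-2\theta)\big)\\
&\ge2w^2(|\zeta|^2+\lambda s^2)-Cw\ \ge\ -Cw .
\end{align*}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Apply the divergence theorem to $\chi(jw)e^{u/2}Z$ with $j$ large. The flux through $N_{t_i}$ is $16\pi(B(t_i)-e^{t_i/2})$, because $\langle Z,\nu\rangle=D^2-\theta^2$. By the second bound, the term containing $\chi'$ is at least $-C\operatorname{Vol}\{1/j\le w\le2/j\}$, which tends to $0$ as $j\to\infty$. By the first bound, Fatou's lemma and the coarea formula apply to the other term. With (S) we obtain
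\[
16\pi\Big[B(t)-e^{t/2}\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}e^{t/2}\int_{N_t}\Big(16\pi(\mu-|J|)-2K+wb+\tfrac32D^2\Big)\,dt .
\]
By Lemma~\ref{lem-connected}, the term $-2K$ contributes at least $-16\pi[e^{t/2}]_{t_1}^{t_2}$. The lemma follows.
\end{proof}

Next we compare $B$ with the mass. The term $D^2$ in Lemma~\ref{lem-mono} makes a rate of convergence in Lemma~\ref{lem-blowdown} unnecessary.

\begin{lem}\label{lem-mass}
We have
\[
\frac{2m}{\ell}\ge1+\frac1{16\pi}\int_Mzwb-\eta\int_Mr^{-2}z\tr\kten .
\]
\end{lem}

\begin{proof}
The last integral is finite, since $z\le C$ and $\tr\kten\le Cr^{-3}$. Set
\[
\tilde B(t)=B(t)-\eta\int_{\{u>t\}}r^{-2}z\tr\kten,\qquad I(t)=\frac{e^{t/2}}{16\pi}\int_{N_t}D^2 .
\]
By \eqref{eq:defect} and Lemma~\ref{lem-mono}, $\tilde B$ is nondecreasing and $\tilde B'\ge\frac32I$ for large $t$. Since $\theta=0$ on $\Sigma$, we have $B(0)\ge1$. So Lemma~\ref{lem-mono} also shows that $\tilde B(\infty)$ is at least the right side of the claimed inequality. It remains to prove $\tilde B(\infty)\le2m/\ell$.

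By the Bianchi identity, $\diver(G(X,\cdot))=-R/2+O(r^{-4})$, which is integrable. We may therefore replace $S_L$ by $N_t$ in \eqref{eq:mass}. On $N_t$, Lemma~\ref{lem-blowdown} gives $X=\rho_t(\nu+o(1))$, and $G=O(\rho_t^{-3})$. For large $t$ the surface $N_t$ is a sphere, and $K\le\frac14H^2-G(\nu,\nu)$ by the Gauss equation. Hence
\[
16\pi-\int_{N_t}H^2\le-4\int_{N_t}G(\nu,\nu)=\frac{32\pi m+o(1)}{\rho_t}.
\]
Also $\int_{N_t}(H^2-\theta^2)=O(\rho_t^{-2})$, because $H=O(\rho_t^{-1})$ and $a=O(\rho_t^{-3})$. It follows that
\[
\tilde B(t)\le\frac{2m}\ell+I(t)+o(1).
\]
Suppose that $\tilde B(\infty)>\beta>2m/\ell$ for some number $\beta$. Then $0<\tilde B-\beta\le I\le\frac23\tilde B'$ for large $t$. So $\tilde B-\beta$, and with it $I$, grows at least like $e^{3t/2}$. But $D=O(\rho_t^{-1})$ on $N_t$ by Lemma~\ref{lem-blowdown}, so $I=O(e^{t/2})$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stable}]
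Multiply the inequality of Lemma~\ref{lem-mass} by $\ell$ and insert Lemma~\ref{lem-area}. By \eqref{eq:bounds}, $zw\ge cr^{-2}z^2$ and $z\ge cz^2$. Since $a+b=2\tr\kten$, we get
\[
2m\ge\sqrt{\frac{\cA}{4\pi}}-C\sqrt\eps+\int_Mr^{-2}\big(cz^2-C\eta z\big)\tr\kten .
\]
The expression in parentheses is at least $-C\eta^2$, and $\int_Mr^{-2}\tr\kten\le C$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The inequality follows from Lemma~\ref{lem-outermost} and Theorem~\ref{thm-stable} with $\eta=0$. Schwarzschild data give equality. Conversely, assume that $16\pi m^2=|\Sigma|$.

Fill in $\Sigma$ with a ball $E_0$ and extend $g$ smoothly. Among bounded sets of finite perimeter containing $E_0$, the least perimeter is $\cA=|\Sigma|$. There is a largest minimizer $E$, the strictly minimizing hull of $E_0$. By \cite[Section 1]{HI}, $\partial E$ is $C^{1,1}$, and its mean curvature is zero off $\Sigma$ and equals $H_\Sigma$ almost everywhere on $\partial E\cap\Sigma$. The set $\Omega=M\setminus\overline E$ is connected, since adding a bounded component of it to $E$ would reduce the perimeter.

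We claim that $\kten=0$ on $\Omega$. If not, choose a smooth function $f\ge0$, $f\not\equiv0$, with compact support in $\Omega\cap\{\tr\kten>0\}$. We use it to increase $\cA$ to first order while keeping the mass fixed.

\emph{The perturbation.} On $\Omega$ solve $\Delta h_0=0$ and $\Delta h_1=-f$, with $h_0=h_1=0$ on $\partial\Omega$ and with $h_0\to1$, $h_1\to0$ at infinity. Both functions are positive and differ from their limits by $O_2(r^{-1})$. By Green's formula, the fluxes of $\nabla h_0$ and $\nabla h_1$ at infinity are $\int|\nabla h_0|^2>0$ and $-\int fh_0<0$. So the flux of $\nabla h$ vanishes for $h=h_0+\Lambda h_1$ and a suitable $\Lambda>0$.

Take a smooth concave function $\gamma$ on $[0,\infty)$ with $\gamma=1$ near $0$ and $\gamma(1)=0$. Set $\varphi=\gamma(h)$ on $\Omega$ and $\varphi=1$ elsewhere. Then $\varphi$ is smooth and equals $1$ near $\overline E$. At infinity, $\varphi=O_2(r^{-1})$, $\Delta\varphi=O(r^{-4})$, and $\nabla\varphi$ has zero flux. Moreover, allowing constants to depend on $\varphi$ from now on,
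\[
\Delta\varphi\le Cf\le Cr^{-2}\tr\kten .
\]

For small $\tau>0$ let
\[
U=1+\tau\varphi,\qquad g_\tau=U^4g,\qquad \kten_\tau=U^2\kten .
\]
These data satisfy the bounds of Section~\ref{sec-data} uniformly in $\tau$. Their mass is $m$, by the vanishing of the flux. We have $\Pten_\tau=U^2\Pten\ge0$, and $\Sigma$ is still a past apparent horizon because $U$ is constant near it. The conformal transformation laws give
\begin{align*}
16\pi\mu_\tau&=U^{-4}\big(16\pi\mu-8U^{-1}\Delta U\big),\\
8\pi J_\tau&=U^{-2}\big(8\pi J-4U^{-1}\Pten(\nabla U,\cdot)+2U^{-1}(\tr\Pten)\,dU\big).
\end{align*}
Since $|\Pten|\le C\tr\kten$ and $|\nabla U|\le C\tau r^{-2}$, the new data satisfy \eqref{eq:defect} with $\eta=C\tau$. Writing $\cA_\tau$ for their least enclosing area, we obtain from Theorem~\ref{thm-stable} that
\begin{equation}\label{eq:upper}
\cA_\tau\le16\pi(m+C\tau^2)^2\le|\Sigma|+C\tau^2 .
\end{equation}

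\emph{The change of area.} Let $F_\tau\supset E_0$ minimize the $g_\tau$-perimeter. These sets lie in a fixed compact region, since large coordinate spheres are mean convex, and their $g$-perimeters tend to $|\Sigma|$ as $\tau\to0$. Every subsequential $L^1$ limit of $F_\tau$ is thus a minimizer for $g$, and so is contained in $E$. By lower semicontinuity of the perimeter, all but $o(1)$ of the area of $\partial F_\tau$ lies in a neighborhood of $\overline E$ on which $\varphi=1$. Using $U^4\ge1+4\tau\varphi$, we find
\[
\cA_\tau=\int_{\partial F_\tau}U^4\ge|\Sigma|+4\tau\big(|\Sigma|-o(1)\big).
\]
For small $\tau$ this contradicts \eqref{eq:upper}, which proves the claim.

It follows that $\kten=0$ along $\partial E$, so the mean curvature of $\partial E$ vanishes almost everywhere. Hence $\partial E$ is a smooth minimal surface and a past apparent horizon. Since $\Sigma$ is outermost, each component of $\partial E$ touches $\Sigma$, and then equals $\Sigma$ by the strong maximum principle. Thus $\Omega$ is the interior of $M$, and $\kten\equiv0$.

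Now $R\ge0$, $\Sigma$ is a connected minimal boundary, $M$ contains no other compact minimal surface, and $16\pi m^2=|\Sigma|$. By the equality statement in the Main Theorem of \cite{HI}, such an asymptotically flat manifold is isometric to one half of a spatial Schwarzschild manifold.
\end{proof}

\end{document}
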